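\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\V}{\mathsf V}

\title[Globalizing partial actions without reflectors]{Globalizing partial group actions\\ without reflectors or confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khrypchenko and Novikov proved that a partial action of a group $G$ on an algebra in a variety is globalizable if and only if an associated amalgam is embeddable. We prove this by a direct formula: if the amalgam embeds in $C$, then the shift action on $C^G$ is a globalization. The proof uses no free algebras, congruences or universal properties, and it works in every class closed under $G$-th powers. We also give a short proof, without rewriting theory, of their criterion for partial actions on semigroups whose domains are ideals.
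\end{abstract}

\maketitle

\section{The theorems}

Let $G$ be a group, $\V$ a variety of algebras of any type, and $A\in\V$. An equation $\theta_x(a)=b$ involving a partial map includes the assertion that $\theta_x(a)$ is defined. We use the definitions of~\cite{KN}.

A \emph{partial action} $\theta$ of $G$ on $A$ is a family of isomorphisms $\theta_x\colon D_{x^{-1}}\to D_x$, $x\in G$, between subalgebras of $A$, such that
\begin{enumerate}
\item[(P1)] $\theta_1(a)=a$ for all $a\in A$;
\item[(P2)] $\theta_x(a)=b$ implies $\theta_{x^{-1}}(b)=a$;
\item[(P3)] $\theta_y(a)=b$ and $\theta_x(b)=c$ imply $\theta_{xy}(a)=c$.
\end{enumerate}

Let $G$ act by automorphisms on $B\in\V$. A homomorphism $\iota\colon A\to B$ is \emph{equivariant} if $\theta_x(a)=b$ implies $x\cdot\iota(a)=\iota(b)$. It is a \emph{globalization of $\theta$ in $\V$} if, in addition, it is injective and $\theta_x(a)$ is defined whenever $x\cdot\iota(a)\in\iota(A)$.

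The \emph{amalgam of $\theta$} consists of copies $A_x$ of $A$, $x\in G$, with $D_{x^{-1}y}\subseteq A_x$ identified with $D_{y^{-1}x}\subseteq A_y$ by $\theta_{y^{-1}x}$. An \emph{embedding} of this amalgam in an algebra $C$ is a family of injective homomorphisms $\varphi_x\colon A\to C$ such that, for all $x,y\in G$,
\[
\varphi_x=\varphi_y\circ\theta_{y^{-1}x}\ \text{ on }D_{x^{-1}y},
\qquad
\varphi_x(A)\cap\varphi_y(A)=\varphi_x(D_{x^{-1}y}).
\]

The main theorem of Khrypchenko and Novikov is the following.

\begin{theorem}[{\cite[Theorem 4.8]{KN}}]\label{main}
A partial action $\theta$ of $G$ on $A\in\V$ has a globalization in $\V$ if and only if its amalgam embeds in an algebra of $\V$.
\end{theorem}

Their other principal result is an explicit criterion for semigroups.

\begin{theorem}[{\cite[Theorem 5.1]{KN}}]\label{semi}
Let $\theta$ be a partial action of $G$ on a semigroup $S$ such that every $D_x$ is an ideal of $S$. Then $\theta$ has a globalization in the variety of semigroups if and only if
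\begin{equation}\label{crit}
\theta_x\bigl(\theta_{x^{-1}}(su)\,t\bigr)
=s\,\theta_x\bigl(\theta_{x^{-1}}(u)\,t\bigr)
\qquad(x\in G,\ u\in D_x,\ s,t\in S).
\end{equation}
\end{theorem}

We prove both in full, directly from the definitions. No proof below relies on a cited result.

\section{Previous proofs and what is new}

\subsection*{Previous proofs}
The proof of Theorem~\ref{main} in~\cite{KN} first constructs the \emph{reflector} of $\theta$, that is, the universal global action receiving an equivariant map from $A$. The construction passes through relational systems, partial algebras, and the quotient of a term algebra by two congruences. Globalizability and embeddability are each translated into a condition on a congruence (Theorem~3.27 and Proposition~4.6 there). The two conditions are matched by an isomorphism between the reflector and the amalgamated free product (Proposition~4.7).

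Later general criteria also go through a universal object. Saracco and Vercruysse~\cite{SV} use equalizers and pushouts. Khrypchenko and Klock~\cite{KK1} construct the reflector as a colimit and test it by a pullback condition. For varieties of non-associative algebras, Dokuchaev, Jerez and Vilca-Rodr\'iguez~\cite{DJV} start from a universal quotient of $KG\otimes A$. The shortest form of this approach that I know is to let $G$ permute the factors of the amalgamated free product and then use its universal property.

Theorem~\ref{semi} is proved in~\cite{KN} by presenting the reflector by a rewriting system, checking termination and local confluence, and invoking Newman's lemma and uniqueness of normal forms. The recent work~\cite{KK2} on monoid actions uses the same framework. As noted in~\cite{KN}, the case $|G|=2$ also follows from Theorem~\ref{main} and a theorem of Grillet and Petrich~\cite{GP}.

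\subsection*{What is new}
The contribution of this note is the following pair of proofs, which I have not found in the literature.
\begin{enumerate}
\item For Theorem~\ref{main}, one formula turns an \emph{arbitrary} embedding of the amalgam into a globalization. No reflector, free product or quotient is constructed. The only property of $\V$ used is closure under $C\mapsto C^G$. The theorem therefore extends to classes in which the universal objects need not exist, such as classes of finite algebras (Corollary~\ref{powers}).
\item For Theorem~\ref{semi}, the amalgam is embedded explicitly in a full transformation semigroup. The three-element calculation in Step~1 below is the one that gives local confluence in~\cite{KN}. The reflector, its presentation and the rewriting theory are replaced by Theorem~\ref{main} and a single induction.
\end{enumerate}

\subsection*{Sources of the ideas}
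The shift action on a power is the classical coinduced action. Dokuchaev and Exel~\cite{DE} used it on $A^G$ for partial actions whose domains are unital ideals, and Kudryavtseva and Laan~\cite{KuL} have a related construction for sets. Here we take a power of an algebra containing the amalgam, which removes the need for any hypothesis on the domains.

The set $X$ in Section~\ref{secsemi} is the set-theoretic globalization of Abadie~\cite{Ab} and Kellendonk and Lawson~\cite{KL}. Letting letters act on words is van der Waerden's trick~\cite{vdW}. We act on all words, so reduced words need not be introduced. For associativity of partial products and reduction strategies on words, see also~\cite{PDT}.

\section{Proof of Theorem~\ref{main}}

We first put each definition on one line. A homomorphism $\iota\colon A\to B$ is a globalization exactly when
\begin{equation}\label{G}
x\cdot\iota(a)=\iota(b)\iff\theta_x(a)=b
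\qquad(x\in G,\ a,b\in A).\tag{G}
\end{equation}
Homomorphisms $\varphi_x\colon A\to C$ embed the amalgam exactly when
\begin{equation}\label{E}
\varphi_x(a)=\varphi_y(b)\iff\theta_{y^{-1}x}(a)=b
\qquad(x,y\in G,\ a,b\in A).\tag{E}
\end{equation}
Indeed, the implications $\Leftarrow$ are equivariance and agreement on overlaps, respectively. The implications $\Rightarrow$ for $x=1$ in \eqref{G} and for $x=y$ in \eqref{E} are injectivity. Given these, the remaining implications $\Rightarrow$ say just that the partial map on the right is defined at $a$, which is the last condition of each definition.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\iota$ satisfies \eqref{G}, then the homomorphisms $\varphi_x(a)=x\cdot\iota(a)$ satisfy \eqref{E}, because $x\cdot\iota(a)=y\cdot\iota(b)$ is equivalent to $(y^{-1}x)\cdot\iota(a)=\iota(b)$.

Conversely, let $\varphi_x\colon A\to C$ satisfy \eqref{E}, with $C\in\V$. The algebra $C^G$ of all functions $G\to C$, with pointwise operations, lies in $\V$. The group $G$ acts on it by the automorphisms $(x\cdot f)(g)=f(gx)$. Define the homomorphism
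\[
\iota\colon A\to C^G,\qquad \iota(a)(g)=\varphi_g(a).
\]
By \eqref{E},
\[
x\cdot\iota(a)=\iota(b)
\iff \varphi_{gx}(a)=\varphi_g(b)\ \text{ for all }g\in G
\iff \theta_x(a)=b.
\]
This is \eqref{G}.
\end{proof}

\section{Proof of Theorem~\ref{semi}}\label{secsemi}

Both sides of \eqref{crit} are defined, since the domains are ideals. If $\iota$ is a globalization, it maps both sides to $\iota(s)\,\iota(u)\,(x\cdot\iota(t))$, so they are equal.

Conversely, assume \eqref{crit}. By Theorem~\ref{main}, it suffices to find homomorphisms from $S$ to a semigroup that satisfy \eqref{E}.

\subsection*{Step 1: glue the copies of $S$}
On $G\times S$, put $(x,s)\sim(y,t)$ if $\theta_{y^{-1}x}(s)=t$. Axioms (P1), (P2) and (P3) give reflexivity, symmetry and transitivity. Let $X$ be the set of classes $[x,s]$. Define a partial product on $X$ by
\[
[x,s]*[x,t]=[x,st].
\]
Thus $p*q$ is defined exactly when $p$ and $q$ have representatives with the same first coordinate. Its value does not depend on these representatives, because $\theta_{y^{-1}x}(s)=s'$ and $\theta_{y^{-1}x}(t)=t'$ imply $\theta_{y^{-1}x}(st)=s't'$. We claim:
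\begin{equation}\label{assoc}
\text{if $p*q$ and $q*r$ are defined, then $(p*q)*r$ and $p*(q*r)$ are defined and equal.}
\end{equation}
To see this, write $p=[g,s]$, $q=[g,u]=[gx,v]$ and $r=[gx,t]$. Then $u\in D_x$ and $v=\theta_{x^{-1}}(u)$. Since $D_x$ and $D_{x^{-1}}$ are ideals,
\begin{align*}
(p*q)*r&=[gx,\theta_{x^{-1}}(su)]*[gx,t]
       =\bigl[g,\ \theta_x(\theta_{x^{-1}}(su)\,t)\bigr],\\
p*(q*r)&=[g,s]*[g,\theta_x(vt)]
       =\bigl[g,\ s\,\theta_x(\theta_{x^{-1}}(u)\,t)\bigr].
\end{align*}
These are equal by \eqref{crit}.

\subsection*{Step 2: let $X$ act on words}
Let $W$ be the set of all finite words over the alphabet $X$, including the empty word. Juxtaposition now denotes concatenation. Define maps $L_p\colon W\to W$, for all $p\in X$ at once, by recursion on the length of the argument:
\[
L_p(w)=
\begin{cases}
L_{p*r}(w')&\text{if $w=rw'$ with $r\in X$ and $p*r$ defined},\\
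pw&\text{otherwise}.
\end{cases}
\]
We claim:
\begin{equation}\label{hom}
L_p(L_q(w))=L_{p*q}(w)\qquad\text{whenever $p*q$ is defined}.
\end{equation}
Use induction on the length of $w$, for all $p,q$ at once. If $L_q(w)$ is given by the second clause, as it is when $w$ is empty, then $L_p(L_q(w))=L_p(qw)=L_{p*q}(w)$ by definition. Otherwise $w=rw'$ with $q*r$ defined. Then \eqref{assoc} and the induction hypothesis give
\[
L_p(L_q(rw'))=L_p(L_{q*r}(w'))=L_{p*(q*r)}(w')
=L_{(p*q)*r}(w')=L_{p*q}(rw').
\]
This proves \eqref{hom}.

By \eqref{hom}, each $\varphi_x\colon s\mapsto L_{[x,s]}$ is a homomorphism from $S$ to the semigroup of all maps $W\to W$ under composition. The map $L_p$ sends the empty word to the one-letter word $p$, so it determines $p$. Hence
\[
\varphi_x(s)=\varphi_y(t)\iff[x,s]=[y,t]\iff\theta_{y^{-1}x}(s)=t.
\]
This is \eqref{E}, and Theorem~\ref{semi} is proved.\qed

\section{Two complements}

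Neither result of this section is used above. The first records the extra generality of the proof of Theorem~\ref{main}.

\begin{corollary}\label{powers}
Theorem~\ref{main} holds with $\V$ replaced by any class of algebras of one type that is closed under $C\mapsto C^G$. In particular, if $G$ is finite and $\V$ is a variety, then $\theta$ has a finite globalization in $\V$ if and only if its amalgam embeds in a finite algebra $C\in\V$. In that case there is a globalization with $|C|^{|G|}$ elements.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{main} uses no other property of $\V$, and the globalization it produces is $C^G$.
\end{proof}

The reflector does not preserve finiteness in this way. For example, in the variety of groups, let $G=\{1,x\}$ act partially on $\mathbb Z/2$ with $D_x$ trivial. The reflector is the infinite dihedral group.

The second complement recovers the statement of~\cite{KN} that a globalizable partial action has a \emph{universal} globalization. This is the standard argument by generators and relations (compare~\cite{KN,KK1}), included for completeness.

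\begin{proposition}
Let $\theta$ be a partial action of $G$ on an algebra $A$ in a variety $\V$. There are $R\in\V$, an action of $G$ on $R$, and an equivariant homomorphism $\eta\colon A\to R$ with the following property. Every equivariant homomorphism $\iota\colon A\to B$, with $B\in\V$, equals $\kappa\circ\eta$ for a unique homomorphism $\kappa\colon R\to B$ commuting with $G$. If $\theta$ has a globalization in $\V$, then $\eta$ is one.
\end{proposition}

\begin{proof}
Present $R$ in $\V$ by generators $\langle g,a\rangle$, for $g\in G$ and $a\in A$. The relations say that each map $a\mapsto\langle g,a\rangle$ is a homomorphism, and that $\langle gx,a\rangle=\langle g,b\rangle$ whenever $\theta_x(a)=b$. The rule $h\cdot\langle g,a\rangle=\langle hg,a\rangle$ permutes these relations, so it defines an action of $G$ on $R$. The homomorphism $\eta(a)=\langle1,a\rangle$ is equivariant.

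Given $\iota$, we are forced to put $\kappa\langle g,a\rangle=g\cdot\iota(a)$. This assignment respects the relations and commutes with $G$, so it defines the required $\kappa$. Finally, suppose that $\iota$ is a globalization. Applying $\kappa$ to an equation $x\cdot\eta(a)=\eta(b)$ gives $x\cdot\iota(a)=\iota(b)$, hence $\theta_x(a)=b$. So $\eta$ satisfies \eqref{G}.
\end{proof}

\end{document}
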